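# Representations and simplicity of higher rank Askey–Wilson algebras and skein algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q$ that is not a root of unity, we classify the finite-dimensional irreducible representations of the Askey–Wilson algebra of arbitrary rank, and of the Kauffman bracket skein algebra of every surface. We also determine exactly when a skein algebra with fixed boundary values is simple. In particular, the skein algebra of a closed surface is simple.

## 1. Introduction and results

Genest, Iliev and Vinet [GIV] realized the Gasper–Rahman multivariate $q$-Racah polynomials as overlap coefficients for intermediate Casimir operators on tensor products of $U_q(\mathfrak{sl}_2)$-modules. They asked for the algebra generated by these operators. This higher rank Askey–Wilson algebra was constructed in [PW, DDV]; it is called "special" in [CFPR]. For $n-1$ tensor factors, Cooke and Lacabanne [CL] identified it with the skein algebra of the sphere with $n$ holes. We solve the converse problem of finding all its finite-dimensional irreducible representations, by a method that applies to every surface.

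Fix $A\in\mathbb C^*$ such that $q=A^2$ is not a root of unity. Let $S=S(\Sigma)$ be the Kauffman bracket skein algebra of the oriented surface $\Sigma=\Sigma_{g,n}$ of genus $g$ with $n$ holes, where $2g-2+n>0$. For $t\in(\mathbb C^*)^n$, let $S_t$ be the quotient in which the $i$-th boundary curve equals $-(t_i+t_i^{-1})$.

Call $z\in\mathbb C^*$ *resonant* if $z=\pm q^a$ with $a\in\mathbb Z$, and call $\langle z\rangle=a$ its *exponent*. If also $a\ne0$, call $z$ *degenerate* and put
$$\Omega(z)=\pm\{q^{|a|-1},q^{|a|-3},\dots,q^{1-|a|}\},$$
with the same sign as in $z=\pm q^a$. We write $\mathbb N=\{0,1,\dots\}$.

By [CL], $S(\Sigma_{0,n})$ maps to the diagonal centralizer in $U_q(\mathfrak{sl}_2)^{\otimes(n-1)}$, and a curve around consecutive holes maps to minus the corresponding Casimir. The formulas of [CL] specialize to our $q$. Let $M(z)$ be the Verma module of highest weight $z/q$, with Casimir eigenvalue $z+z^{-1}$, and let $L(z)$ be its simple quotient. Suppose that
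$$u_1\cdots u_n=q^{\,n-2+2N},\qquad N\in\mathbb Z.\tag{1}$$
Let $G(u)$ be the level $N$ part of the cokernel of the lowering operator on $M(u_1)\otimes\dots\otimes M(u_{n-1})$. It is an $S_u$-module of dimension $\binom{N+n-3}{n-3}$, and is zero for $N<0$. These are the multiplicity spaces of [GIV], continued to all parameter values.

Let $J(u)$ be the set of $j$ for which $u_j$ is resonant with positive exponent, and let $I(u)$ be its complement. Write $u^{J'}$ for $u$ with the entries in $J'$ inverted. Define a class in the Grothendieck group, and its dimension, by
$$\chi(u)=\sum_{J'\subseteq J(u)}(-1)^{|J'|}[G(u^{J'})],\qquad d(u)=[z^N]\ \frac{\prod_{j\in J(u)}(1-z^{\langle u_j\rangle})}{(1-z)^{n-2}}.$$

**Theorem A.** *Let $n\ge4$. The finite-dimensional simple $S(\Sigma_{0,n})$-modules are exactly the following.*

1. *The modules $V(u)$ of class $\chi(u)$, where $u$ satisfies (1), $I(u)\ne\emptyset$ and $d(u)\neq0$. If the holes are numbered so that $n\in I(u)$, then $V(u)$ is obtained by replacing each $M(u_i)$ by $L(u_i)$ in the definition of $G(u)$.*
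2. *The $S_t$-modules $B(t,J)$ of dimension $\prod_{j\in J}|\langle t_j\rangle|$ constructed in §5. Here $J$ is a set of $n-3$ holes with $t_j$ degenerate, and no product $t_1^{\pm1}\cdots t_n^{\pm1}$ lies in $q^{n+2\mathbb Z}$.*

*For fixed boundary values, the only isomorphisms in this list are $V(u)\cong V(u')$ when $|I(u)|=|I(u')|=1$, or when $I(u)=I(u')$ has two elements.*

In particular, if no boundary parameter is degenerate, every finite-dimensional simple module is one of the $q$-Racah modules $G(u)$.

**Theorem B.** *If $g\ge2$, then $S$ has no nonzero finite-dimensional module. If $g=1$, then $S_t$ has one if and only if every $t_i$ is degenerate and $\kappa=q^{-n}t_1\cdots t_n\notin q^{2\mathbb Z}$. In that case put $D=\prod_i|\langle t_i\rangle|$. If $\kappa\in-q^{\mathbb Z}$, there is exactly one finite-dimensional simple module, of dimension $D$. If $\kappa\in q^{2\mathbb Z+1}$, there are exactly four, of dimension $D/2$.*

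**Theorem C.** *Let $\Sigma\ne\Sigma_{0,3},\Sigma_{1,1}$. The algebra $S_t$ fails to be simple if and only if*

*(a) some $t_i$ is degenerate, or*

*(b) some product $t_1^{\pm1}\cdots t_n^{\pm1}$ lies in $q^{\,2g-2+n+2\mathbb N}$.*

*The algebra $S_t(\Sigma_{1,1})$ is simple if and only if it has no nonzero finite-dimensional module. The skein algebra of every closed connected oriented surface is simple.*

**Previous results.** Finite-dimensional simple modules were classified in rank one, that is for $\Sigma_{0,4}$, by Huang [Hu], and for $\Sigma_{1,1}$ in [HKP, HP]. The closed torus is described by [FG]. In higher rank, particular families of modules were constructed in [GIV, DDV, GW]. For general surfaces, representation theory has mainly been developed at roots of unity [BW, FKL]. For our $q$, it was known that $S$ is a domain whose centre is generated by the boundary curves [PS]. It was also known that, for closed $\Sigma$, it acts faithfully on the skein module of a handlebody [Lê]. Theorem C gives faithfulness on every nonzero module. To my knowledge, the theorems are new beyond the three small surfaces just mentioned.

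**Method.** We use weight modules for a commutative subalgebra, following [DFO], and chambers, as in [MVdB, We]. The fusion calculation in Lemma 1 is of the kind used in [DS, AKS]. The main difficulty is that eigenvalues collide at special parameters. We handle this in §4 by a classification of all simple weight modules in genus zero.

"Very general" means outside countably many proper Zariski closed subsets. Such points are dense in the usual topology.

## 2. Weight modules

Regard a pants decomposition as a graph whose vertices are the pants and whose edges $e$ are the curves $\gamma_e$. Boundary curves are *legs*, and $E$ is the set of interior edges. The three edges at a pants are its *cuffs*.

Let $\Gamma\subset S$ be the polynomial algebra on all the $\gamma_e$. Let $T$ be the torus with one coordinate $x_e$ for each edge. A point $x\in T$ defines the *weight* $\gamma_e\mapsto-(x_e+x_e^{-1})$. Let $s_e$ invert $x_e$, and let $W=\langle s_e:e\in E\rangle$. Let $\Lambda\subset\mathbb Z^E$ consist of the vectors with even sum at each pants, extended by zero on the legs. It acts on $T$ by $x\mapsto q^kx$. Write $|k|=(|k_e|)_e$.

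A *weight module* is an $S$-module $M$ on which $\Gamma$ acts locally finitely. Write $M_x$ for a generalized weight space and $\pi_x$ for the projection onto it.

Filter $S$ by the intersection numbers $\lambda\in\Lambda\cap\mathbb N^E$ of multicurves with the $\gamma_e$. By Dehn's theorem, the multicurves with given $\lambda$ are obtained, each once, from one multicurve $m_\lambda$. One applies fractional twists $\theta_e^{\pm1}$ where $\lambda_e>0$, and adds parallel copies of $\gamma_e$ elsewhere.

In a product with $\gamma_e$, only two resolutions have no turnback. Modulo lower terms, $\gamma_e$ therefore acts by $A^{\lambda_e}\theta_e+A^{-\lambda_e}\theta_e^{-1}$ on the left and by $A^{-\lambda_e}\theta_e+A^{\lambda_e}\theta_e^{-1}$ on the right. Put $x_e=-A^{-\lambda_e}\theta_e$. The $\lambda$-th graded piece becomes the ring of Laurent polynomials invariant under the $s_e$ with $\lambda_e=0$. An element $f\in\Gamma$ acts on it by $f(x)$ on the right and by $f(q^\lambda x)$ on the left.

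Thus $S$ is a free right $\Gamma$-module, and
$$\Delta_x=S\otimes_\Gamma\mathbb C_x,\qquad v_0=1\otimes1,$$
has weights $q^kx$, $k\in\Lambda$, counted with multiplicity. The part of filtration at most $\lambda$ accounts for $|k|\le\lambda$, and $\pi_{q^kx}m_{|k|}v_0\ne0$. Both $S$ and $\Delta_x$ are graded by $\Lambda/2\mathbb Z^E$.

Every eigenvector of weight $x$ generates a quotient of $\Delta_x$. So weight spaces of simple weight modules have dimension at most $2^{|E|}$, and only finitely many simple modules have a given weight.

Let $O=q^\Lambda x$. An edge $e$ is *resonant* for $O$ if $x_e$ is resonant. A *wall* at a pants with cuffs $1,2,3$ is a monomial $h=x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}$ with $h(O)\subset q^{2\mathbb Z+1}$. It *separates* two points if $\langle h\rangle$ has opposite signs at them. Define the linear form $h(k)$ by $h(q^kx)=q^{h(k)}h(x)$.

If $h$ is a wall, the walls at its pants are exactly those obtained from $h^{\pm1}$ by inverting resonant cuffs. Moreover, if two of its cuffs are resonant, so is the third.

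**Lemma 1.** *Let $y=q^kx$ and $m=m_{|k|}$. Suppose $\langle x_e\rangle\langle y_e\rangle>0$ for every resonant interior edge. For every eigenvector $v$ of weight $x$ in a weight module, $\pi_xm\pi_ymv=\rho_k(x)v$. Up to a unit of $\mathbb C[T]$,*
$$\rho_k(x)=\frac{\prod_h\prod_j(1-q^jh(x))}{\prod_{e\in E}\prod_{l=\min(0,k_e)}^{\max(0,k_e)-1}(1-q^{2l}x_e^2)(1-q^{2l+2}x_e^2)}.\tag{2}$$
*Here $h$ runs over the four monomials $x_1x_2^{\pm1}x_3^{\pm1}$ at each pants, and $j$ over the odd integers between $0$ and $h(k)$. In particular, $\rho_k(x)\ne0$ exactly when no wall separates $x$ and $y$.*

*Proof.* It suffices to treat $v_0\in\Delta_x$. For very general $x'$, the weights of $\Delta_{x'}$ are distinct, and the identity defines a rational function $\rho_k(x')$. The element $m$ shifts weights by vectors $k'\equiv k\pmod 2$ with $|k'|\le|k|$. By hypothesis, the only two such steps leading from $x$ into $Wy$ and back into $Wx$ are $k,-k$.

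Let $x'\to x$. On a finite piece of the filtration, the sum of the projections onto the weights tending to a given weight converges to the projection onto that weight. Hence $\rho_k$ is regular at $x$, and the identity holds there.

By $W$-symmetry it remains to compute $\rho_\lambda$ for $\lambda\ge0$. Embed $\Sigma$ in a closed surface, extend the decomposition, and take the handlebody in which all the $\gamma_e$ bound discs. We use standard recoupling theory [Li, MV], with $[i]=(q^i-q^{-i})/(q-q^{-1})$. The skein module has a basis $\varphi_c$ indexed by admissible colourings, and $\varphi_c$ has weight $q^{c+1}$. Write $\doteq$ for equality up to a nonzero constant and a factor $\pm A^{\ell(c)}$ with $\ell$ affine.

The $\varphi_{c+\lambda}$-component of $m\varphi_c$ is found by inserting a Jones–Wenzl projector on all strands crossing each disc. The projectors absorb the twisting of $m$, and its arcs joining different cuffs, with factor $\doteq1$.

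If $r=(\lambda_1-\lambda_2-\lambda_3)/2>0$ at a pants, there are also $r$ arcs returning to cuff 1. Each clasps the $i=(c_2+c_3-c_1)/2$ strands between cuffs 2 and 3. Modulo turnbacks, one clasp equals $C_i$ times the diagram in which one of these strands is cut and both ends are led to cuff 1. The Temperley–Lieb identity $\sigma^2=A^2+(1-A^{-4})e$ gives, up to mirror image,
$$C_i=A^2C_{i-1}+(1-A^{-4})A^{2-2i},\qquad\text{so}\qquad C_i=(1-A^{-4})[i].$$
The raising coefficient is therefore $\doteq\prod[i]!/[i-r]!$, the product being over such pants.

The same holds in the mirror handlebody. Under the pairing given by evaluation in the double, the $\varphi_c$ are orthogonal, with norms
$$\nu(c)=\pm\frac{\prod_{\text{pants}}[s+1]!\,[s-c_1]!\,[s-c_2]!\,[s-c_3]!}{\prod_e[c_e]!\,[c_e+1]!},\qquad 2s=c_1+c_2+c_3.$$
Since $m$ can be moved across the pairing,
$$\rho_\lambda(q^{c+1})\doteq\Big(\prod [i]!/[i-r]!\Big)^2\,\nu(c+\lambda)/\nu(c).$$
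This is (2) up to $\doteq$, on a Zariski dense set. The square of the ratio of the two rational functions is thus a unit of $\mathbb C[T]$, and so is the ratio. ∎

A *chamber* is a maximal subset of $O$ in which no two points are separated by a wall.

**Lemma 2.** *If no interior edge is resonant, then $\Delta_x$ has a finite filtration whose quotients are graded-simple modules, one for each chamber. The weights of this "chamber module" are the points of the chamber.*

*Proof.* Each graded component has distinct weights, so $\Delta_x$ has a homogeneous eigenbasis $v_k$. The vector $v_k$ generates a quotient of $\Delta_{q^kx}$. Hence $v_{k'}\in Sv_k$ exactly when $\pi_{q^{k'}x}m_{|k'-k|}v_k\neq0$. By Lemma 1, $v_k$ and $v_{k'}$ generate the same submodule exactly when their points lie in the same chamber. ∎

## 3. Positive genus: proof of Theorem B

We quote one result. The algebra $S(\Sigma_{1,1})$ is $U_q'(\mathfrak{so}_3)$ [BP]. By the classification in [HKP, HP], every eigenvalue $-(z+z^{-1})$ of a nonseparating curve on one of its finite-dimensional modules satisfies $z^2\in-q^{\mathbb Z}\cup q^{2\mathbb Z+1}$. In particular, $z$ is not resonant.

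**Lemma 3.** *If a nonseparating curve satisfies a nonzero polynomial equation on an $S$-module, then none of its eigenvalues $-(z+z^{-1})$ has $z$ resonant.*

*Proof.* Restrict to a one-holed torus containing the curve. Take a simple quotient of the submodule generated by an eigenvector. It has countable dimension, so the central boundary curve acts by a scalar. It is then a simple weight module with finitely many weights, hence finite-dimensional. Apply the quoted result. ∎

For $g\geq1$, choose a decomposition whose interior curves are all nonseparating. Let $M$ be a finite-dimensional simple module. By Lemmas 2 and 3, it is a subquotient of a chamber module. By Lemma 1, all points of that chamber are weights of $M$, so the chamber is finite.

Since no interior edge is resonant, the walls at one pants define a single linear form on $\Lambda$, up to sign. There are $2g-2+n$ pants, and $\Lambda$ has rank $3g-3+n$. For $g\ge2$ the forms have a common kernel, so every chamber is infinite.

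For $g=1$ the graph is a cycle with $n$ legs. A chamber is finite exactly when there are $n$ independent forms, each bounded on both sides by walls. This means that every $t_i$ is degenerate and that, after inverting some of the interior coordinates $x_1,\dots,x_n$,
$$x_1x_n\in\Omega(t_1),\qquad x_i/x_{i-1}\in\Omega(t_i)\quad(2\le i\le n).$$
These conditions give $x_i^2\in\kappa q^{2\mathbb Z}$, so nonresonance is equivalent to $\kappa\notin q^{2\mathbb Z}$. There are $2D$ solutions. They form two chambers $C$ and $-C$, in different orbits, each with $D$ points.

If $\kappa\in-q^{\mathbb Z}$, inverting all interior coordinates exchanges $C$ and $-C$. We get one module. Its weights are distinct, so it is simple.

If $\kappa\in q^{2\mathbb Z+1}$, the two chambers have different weights. Inversion preserves each and reverses parity. A graded-simple module is determined by one graded weight, so each chamber module is isomorphic to its parity shift. Its endomorphism algebra is therefore spanned by $1$ and an odd involution. The two eigenspaces of the involution are nonisomorphic. Each is isomorphic to the even part as a module over the even subalgebra, hence is simple of dimension $D/2$. ∎

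## 4. All simple weight modules in genus zero

Let $g=0$. Use the curves enclosing holes $1,\dots,e$, for $2\le e\le n-2$. Every pants has a leg, and $\Lambda=2\mathbb Z^E$.

A *pattern* $\Pi$ on $O=q^\Lambda x$ consists of a set $F$ of resonant edges, called *marked*, and a coordinate $z_{p,e}\in\{x_e,x_e^{-1}\}$ for each cuff $e$ of each pants $p$. We write $z_1,z_2,z_3$ for the three coordinates at a pants, and require:

- **(P1)** Each pants has zero, one or three marked cuffs.
- **(P2)** If $p$ has a wall, then $h_p=z_1z_2z_3$ is a wall. Otherwise $p$ has no marked cuff.
- **(P3)** The coordinates at the two ends of a resonant interior edge are equal if it is marked, and inverse otherwise.
- **(P4)** On a resonant leg, $\langle z\rangle>0$ if it is marked, and $\langle z\rangle\le0$ otherwise.

Let $P\subset O$ be the set where $\langle z\rangle>0$ on all marked edges and where, at each pants with a wall, the following condition holds.

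| Marked cuffs | Condition |
|---|---|
| none | $\langle z_1z_2z_3\rangle>0$ |
| cuff 3 | $\lvert\langle z_1z_2\rangle\rvert<\langle z_3\rangle$ |
| all | strict triangle inequalities for the $\langle z_i\rangle$ |

**Theorem D.** *For each pattern with $P\neq\emptyset$ there is a simple module $L(\Pi)$ whose weights, counted with multiplicity, are the points of $P$. Every simple weight module arises in this way.*

We attach a virtual module to each pattern, show that these account for $\Delta_x$, and prove that each is zero or simple.

### 4.1. Virtual modules

A *class* is a formal rational combination of simple weight modules. A weight module $M$ with finite-dimensional weight spaces has a class $[M]$. To find the multiplicity of a simple module $L$, take a finite filtration whose quotients are simple or lack a fixed weight of $L$. By the Jacobson density theorem, a class is determined by the traces $\operatorname{tr}(\pi_yZ)$, $Z\in S$.

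A *cluster* is a set $K=Wy\cap O$.

**Lemma 4.** *Let $\varepsilon_j\to1$ in $T$, and suppose $(\varepsilon_j)_e=1$ for every interior edge resonant for $O\varepsilon_j$. Let $M_j$ be a subquotient of $\Delta_{x\varepsilon_j}$, and for a cluster $K$ let $\pi_K$ project onto the weights $K\varepsilon_j$. Along a subsequence, and in suitable bases, all operators $\pi_{K'}Z\pi_K$ on $M_j$ converge to those on a subquotient of $\Delta_x$.*

*Proof.* Identify all the $\Delta_{x\varepsilon}$ using a $\Gamma$-basis of $S$ adapted to the filtration. By hypothesis, distinct clusters give disjoint sets of weights. The projections $\pi_K$ converge on each finite piece of the filtration.

Write $M_j=N_j/N_j'$. By compactness of Grassmannians and a diagonal argument, all the spaces $\pi_KN_j$ and $\pi_KN'_j$ converge along a subsequence. Their limits sum to two submodules, whose quotient is the required module. ∎

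For each pants, take the rational vector space spanned by $1$ and symbols $H_h$ for its walls, with relations $H_h+H_{h^{-1}}=1$. Let $U$ be the tensor product of these spaces. Evaluate $H_h$ on $O$ as the indicator of $\langle h\rangle>0$.

The space $U$ is spanned by products $\mu=\prod H_h$ with at most one factor per pants. Let $T_\mu\subset T$ be defined by $h(\varepsilon)=1$ for these walls. Since every pants has a leg, $T_\mu$ is a torus on which the interior coordinates are independent.

For $Z\in S$, define the rational function $d_Z$ by $\pi_yZv_0=d_Z(y)v_0$ in $\Delta_y$. It is invariant under all the $s_e$. For finite $K\subset O$, put
$$\tau(\mu,K,Z)(\varepsilon)=\sum_{y\in K}\mu(y)\,d_Z(y\varepsilon),\qquad\varepsilon\in T_\mu.$$
If a product $w$ of inversions preserves $O$, then
$$\tau(w\mu,wK,Z)(w\varepsilon)=\tau(\mu,K,Z)(\varepsilon).\tag{3}$$

**Lemma 5.** *For a cluster $K=Wy\cap O$, the function $\tau(\mu,K,Z)$ is regular at $1$. There is a linear map $\Phi=\Phi_O$ from $U$ to classes with*
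$$\operatorname{tr}(\pi_yZ\mid\Phi(\mu))=\tau(\mu,K,Z)(1).$$
*The class $\Phi(f)$ has character $\sum_{y\in O}f(y)[y]$. Also $\Phi(1)=[\Delta_x]$, and $\Phi(s_ef)=\Phi(f)$ whenever $s_eO=O$.*

*Proof.* For very general $\varepsilon\in T_\mu$, the function $\tau$ is the trace of $\pi_KZ$ on the sum of the chamber modules on which $\mu=1$. By Lemma 4, it cannot tend to infinity along very general points tending to $1$. A locally bounded rational function on a smooth variety is regular.

Let $\Phi(\mu)$ be the class of a limit given by Lemma 4. The relation $\Phi(\mu H_h)+\Phi(\mu H_{h^{-1}})=\Phi(\mu)$ follows by taking all three limits inside $T_{\mu H_h}$. The last three assertions follow from $d_1=1$, from continuity of the projections in $\Delta_{x\varepsilon}$, and from (3), respectively. ∎

We extend $\tau$ linearly in its first argument. Applied to $O\varepsilon$, the lemma shows that $\tau(f,K,Z)(\varepsilon)$ is a trace on $\Phi_{O\varepsilon}(f)$ whenever $K\varepsilon$ is a union of clusters.

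### 4.2. Patterns span

Put $f_p=1$ at a pants without walls. At the other pants, according to the rows of the table, let $f_p$ be
$$H_{z_1z_2z_3},\qquad H_{z_1z_2z_3}-H_{z_1z_2/z_3},\qquad\text{or}\qquad\Theta(z_1,z_2,z_3),$$
where
$$\begin{aligned}\Theta&=-(1-s_2)(1-s_3)H_{z_1z_2z_3}\\&=H_{z_1z_2/z_3}+H_{z_1z_3/z_2}+H_{z_2z_3/z_1}-H_{z_1z_2z_3}-1.\end{aligned}\tag{4}$$
When the marked exponents are positive, $f_p$ is the indicator of the condition in the table. Inverting a marked cuff changes the sign of $f_p$. Inverting an unmarked resonant cuff changes $f_p$ by zero or by $\pm$ a factor with more marked cuffs.

Put $f_\Pi=2^{-|F\cap E|}\prod_pf_p$. Then $\Phi(f_\Pi)$ has character $\sum_{y\in P}[y]$.

**Lemma 6.** *The class $[\Delta_x]$ is a rational combination of the classes $\Phi(f_\Pi)$.*

*Proof.* The products of local factors $f_p$, with no compatibility required, span $U$. Use descending induction on their total number of marked cuffs. Modulo products with more marks, we may invert any resonant cuff, up to sign.

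Suppose an interior edge $e$ is marked at only one end, or $e$ is a marked leg of exponent zero. Then $s_e$ preserves $O$ and acts by $-1$ modulo products with more marks. By Lemma 5, this product can be discarded. Otherwise we can invert cuffs to arrange (P3) and (P4). ∎

### 4.3. Comparison with tensor products

**Lemma 7.** *(i) If $n\in I(u)$, then $\chi(u)$ is the class of the level $N$ cokernel of the lowering operator on $L(u_1)\otimes\dots\otimes L(u_{n-1})$.*

*(ii) Let $u_i$ be the value of $z$ on leg $i$ of a pattern $\Pi$. Suppose that every pants has a wall, that the unmarked edges form a nonempty connected graph, and that each unmarked interior edge has inverse coordinates at its ends. Then $\Phi(f_\Pi)=\chi(u)$. The same formula holds when all edges are marked, after inverting any one $u_i$.*

*Proof.* (i) The lowering operator into level $N$ is injective. Indeed, either some factor is a Verma module, or all are finite-dimensional and the target weight $(qu_n)^{-1}$ has exponent at least $-1$. The cokernel is therefore the difference of two weight spaces. Now use $0\to M(u_j^{-1})\to M(u_j)\to L(u_j)\to0$ for $j\in J(u)$.

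(ii) First let $\mu$ have one wall at each pants, with the interior variables cancelling in their product, and with boundary factors $u_i$. For very general parameters, iterating
$$M(z)\otimes M(z')=\bigoplus_{k\ge0}M(zz'q^{-1-2k})$$
shows that the weights of $G(u)$ are the points where $\mu=1$, each once. Lemma 2 gives $\Phi(\mu)=[G(u)]$. By continuity of traces, this holds for all $u$ satisfying (1). Hence
$$\chi(u)=\Phi\Big(\prod_{j\in J(u)}(1-s_j)\,\mu\Big).$$

Work inward from the legs in $J(u)$, towards the unmarked tree or the inverted leg. Once two cuffs have been antisymmetrized, a factor $H_{z_1z_2z_3}$ has become $\Theta(z_1,z_2,z_3^{-1})$, which is odd in the third cuff $e$. If $e$ is interior, $s_e$-invariance of $\Phi$ lets us apply $\frac12(1-s_e)$ to the next factor. Continuing produces $f_\Pi$. ∎

### 4.4. The classes are represented by modules

Fix $\Pi$. Define $T_\Pi\subset T$ by $\varepsilon_e=1$ on marked edges and $h_p(\varepsilon)=1$ at pants with walls. The unmarked edges form a forest whose leaves are legs. Root each tree at a leg and solve the equations towards the root. This shows that $T_\Pi$ is a torus on which no unmarked coordinate is constant. For very general $\varepsilon\in T_\Pi$, the resonant edges of $O\varepsilon$ are thus exactly the marked ones.

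**Lemma 8.** *For very general $\varepsilon\in T_\Pi$, the class $\Phi_{O\varepsilon}(f_\Pi)$ is zero if $P=\emptyset$, and otherwise is the class of a simple module.*

*Proof.* We compare it with tensor products of large finite-dimensional modules.

*Step 1: a dense set of integral points.* Choose a real vector $b$, indexed by all edges, such that:

- $b_e=0$ exactly on the marked edges, and $h_p(b)=0$ at pants with walls;
- at a pants with a wall and no marked cuff, two of the three numbers $z_i(b)$ are positive;
- at a pants without walls, the $|b_e|$ satisfy the strict triangle inequalities.

Such a vector is constructed one pants at a time from left to right, since only one cuff is already prescribed at each step. In the same way, choose $\varepsilon_0\in T_\Pi$ such that, on $O\varepsilon_0$, every edge is resonant and every pants has a wall.

The conditions on $b$ hold on an open convex cone in the real Lie algebra of $T_\Pi$. The points $\varepsilon=\varepsilon_0q^{2b}$, with $b$ integral and arbitrarily far from the boundary of this cone, are Zariski dense in $T_\Pi$.

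On such an orbit $O\varepsilon$, let $\Pi'$ be the pattern with every edge marked. Use the coordinates of $\Pi$ on $F$, and the coordinates with $z(b)>0$ elsewhere. By Lemma 7, $\Phi_{O\varepsilon}(f_{\Pi'})$ is the class of an actual module $V_\varepsilon$.

Define the *reduction* of $H_h$ to be $1$, $0$ or $H_h$, according as $h(b)$ is positive, negative or zero. The monomials with $h(b)=0$ are the walls occurring in $f_\Pi$ and their inverses. Substitution in (4) shows that each factor $\Theta$ reduces to $f_p$. So $2^{|E\setminus F|}f_{\Pi'}$ reduces to $f_\Pi$.

*Step 2: traces.* Let $K$ be the orbit of $y\in O$ under the inversions of marked interior edges, and fix $Z\in S$. We claim that, for $b$ deep in the cone and $\varepsilon$ outside a proper closed set,
$$\operatorname{tr}(\pi_{y\varepsilon}Z\mid V_\varepsilon)=\tau(f_\Pi,K,Z)(\varepsilon).\tag{5}$$

The cluster of $y\varepsilon$ is the disjoint union of the sets $w(K\varepsilon)$, where $w$ runs over the $2^{|E\setminus F|}$ inversions of unmarked interior edges. Expand $f_{\Pi'}$ into products $\mu$. By (3), the contribution of $w(K\varepsilon)$ for $\mu$ is that of $K\varepsilon$ for $w\mu$. On $K\varepsilon$, the product $w\mu$ agrees with its reduction $\mu'$. The contribution is therefore a restriction of $\tau(\mu',K,Z)$, which is regular at a general point of $T_\Pi$ by Lemma 5. Summing, and using $wf_{\Pi'}=f_{\Pi'}$, gives (5).

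*Step 3: conclusion.* Taking $Z=1$ shows that the weight space in (5) has dimension $|K\cap P|\le1$. If this dimension is zero, all the functions $\tau(f_\Pi,K,Z)$ vanish by density. If it is one, then on $V_\varepsilon$, with $\pi=\pi_{y\varepsilon}$,
$$\operatorname{tr}(\pi Z\pi Z')=\operatorname{tr}(\pi Z)\operatorname{tr}(\pi Z').\tag{6}$$
Only finitely many weights are reached from $y\varepsilon$ by $Z'$. By the Chinese remainder theorem, the middle $\pi$ can be replaced by an element of $\Gamma\otimes\mathbb C(T_\Pi)$. So (6) is an identity of rational functions, and holds on $\Phi_{O\varepsilon}(f_\Pi)$ for very general $\varepsilon$.

Write this class as $\sum n_L[L]$, with $n_L\ne0$. By the density theorem, the operators $\pi Z\pi$ span $\prod_L\operatorname{End}(L_{y\varepsilon})$. In the first case, no $L$ has weight $y\varepsilon$. In the second, (6) forces exactly one to have it, with $n_L=1$ and a one-dimensional weight space.

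Finally, the walls of $O\varepsilon$ are those occurring in $f_\Pi$ and their inverses, and none separates two points of $P\varepsilon$. By Lemma 1, there is at most one $L$. ∎

Let very general $\varepsilon_j\in T_\Pi$ tend to $1$. By Lemmas 4 and 5, $\Phi(f_\Pi)$ is zero if $P=\emptyset$. Otherwise it is the class of a limit $L(\Pi)$ of simple modules $L_j$ with the distinct weights $P\varepsilon_j$.

### 4.5. The limit is simple

A *string* is a maximal path $e_1,\dots,e_l$ of unmarked edges in which consecutive edges meet at pants with one marked cuff. Either all its edges are resonant or none is. In this subsection we consider only resonant strings.

By (P3), there are coordinates $\zeta_i$ such that $z_{p,e_i}$ equals $\zeta_i$ at the initial end of $e_i$ and $\zeta_i^{-1}$ at its terminal end. The $\zeta_i$ agree on $T_\Pi$. Put $\xi=\zeta_i(\varepsilon_j)-1$, one parameter for each string.

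For $y\in P$, put $b_i=\langle\zeta_i(y)\rangle$ and define $r_0,\dots,r_l\in\{0,\pm1\}$ as follows.

- For $0<i<l$, the defining inequality is $|b_{i+1}-b_i|<c_i$, where $c_i$ is the marked exponent. Put $r_i=\operatorname{sgn}(b_i+b_{i+1})$ if $|b_i+b_{i+1}|>c_i$, and $r_i=0$ otherwise.
- If the string starts at a pants with a wall, the inequality there is $b_1+d>0$. Put $r_0=1$ if $b_1>d$, and $r_0=0$ otherwise. If it starts at the boundary, put $r_0=\operatorname{sgn}b_1\ge0$. If it starts at a pants without walls, put $r_0=0$.
- Define $-r_l\in\{0,1\}$ in the same way at the other end, using $-b_l$.

If $r_i\ne0$, the adjacent $b$'s have sign $r_i$. A *block* is a maximal run of edges with $b_i\ne0$ joined by nonzero $r_i$. It is *pinned* if it contains $e_1$ and $r_0\neq0$, or contains $e_l$ and $r_l\ne0$. Otherwise it is *free*.

**Multiplicities.** The set $P\cap Wy$ consists exactly of the points obtained from $y$ by inverting free blocks. Such an inversion only changes the signs of the $b_i$ and $r_i$ within the block.

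This is immediate from the inequalities, except at a pants with a wall and three unmarked resonant cuffs, where strings interact. There one cuff is a leg, so the exponents are $\alpha,\alpha',\delta$, with $\delta\le0$ fixed and $\alpha+\alpha'+\delta>0$. If $-\alpha+\alpha'+\delta<0$, then $\alpha$ cannot change sign, whether or not $\alpha'$ does. Otherwise $\alpha'>|\alpha|+|\delta|$, and changing the sign of $\alpha$ affects none of the three $r$'s at this pants.

Hence $\dim L(\Pi)_y=2^{\beta(y)}$, where $\beta(y)$ is the total number of free blocks.

**Orders of vanishing.** The $r_i$ record the signs of all walls that can separate points of $P$. For $y$ and $y'=q^ky$ in $P$, formula (2) therefore gives
$$\rho_k(y\varepsilon_j)\asymp\prod_{\text{strings}}\xi^{\,o},\qquad o=\sum_i|r_i-r_i'|-\sum_i|\operatorname{sgn}b_i-\operatorname{sgn}b_i'|.\tag{7}$$
Primes refer to $y'$, and $\asymp$ means that the ratio has a finite nonzero limit.

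Call $y,y'$ *comparable* if, on each string, either $r_i\le r_i'$ for all $i$ or $r_i\geq r_i'$ for all $i$.

**Lemma 9.** *If $y,y'\in P$ are comparable, a single simple subquotient of $L(\Pi)$ accounts for the whole of both weight spaces.*

*Proof.* On a string with $r\le r'$, make all free blocks of $y$ negative and all free blocks of $y'$ positive. Do the reverse on the other strings. This does not change the two weights.

On a string with $r\le r'$, the positive pinned block of $y$ lies in that of $y'$, and the negative pinned block of $y'$ lies in that of $y$. So we now have $r_i\le r'_i$ and $\operatorname{sgn}b_i\le\operatorname{sgn}b_i'$ for all $i$. Moreover, $\sum\operatorname{sgn}b_i-\sum r_i$ is the sum of the signs of the free blocks. Consequently, on every string, $-o$ is the number of free blocks of $y$ plus that of $y'$.

For each free block $B$ of $y$, choose a curve $\gamma_B$ in it. Let $\eta_{B,j}$ be its eigenvalue at $y^B\varepsilon_j$, where $y^B$ is $y$ with $B$ inverted. Put
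$$R_j=\prod_B(\gamma_B-\eta_{B,j}).$$
This vanishes on $(P\cap Wy)\varepsilon_j$ except at $y\varepsilon_j$. There its value is $\asymp\prod_B\xi$, each $\xi$ belonging to the string of $B$. Define $R_j'$ likewise for $y'$, and let $K,K'$ be the two clusters. By Lemma 1 and (7),
$$\operatorname{tr}\big(\pi_KR_j\,m_{|k|}\,\pi_{K'}R'_j\,m_{|k|}\mid L_j\big)=R_j(y\varepsilon_j)\,R_j'(y'\varepsilon_j)\,\rho_k(y\varepsilon_j)\asymp1.$$
So the limits $R,R'$ act nontrivially on $M_y$ and $M_{y'}$, respectively, for some simple subquotient $M$ of $L(\Pi)$.

Now $R=\prod_B\nu_B$, where $\nu_B=\gamma_B-\gamma_B(y)$. Each $\gamma_B$ has just two eigenvalues on $\pi_KL_j$, so $\nu_B^2=0$ on $L(\Pi)_y$. If $v\in M_y$ and $Rv\ne0$, the $2^{\beta(y)}$ squarefree products of the $\nu_B$ applied to $v$ are linearly independent. Thus $\dim M_y=\dim L(\Pi)_y$, and likewise for $y'$. ∎

It remains to connect any two points of $P$ by comparable pairs. Order the values of each interior coordinate on $O$ as follows. On marked edges, use $\langle z\rangle$. On unmarked edges, choose directions from left to right so that, at each pants with two unmarked interior cuffs, increasing both moves their $z$'s in opposite directions.

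Each defining inequality of $P$, written as a lower bound, now has at most one negative coefficient. So $P$ is closed under coordinatewise maximum, and it suffices to connect $y\le y'$ in $P$.

First raise the marked interior edges to their values at $y'$, one maximal run of consecutive marked edges at a time. Each step stays in $P$. It changes at most one $r_i$ on each string, because the graph is a tree. Then raise all remaining coordinates at once. On each string, the $b_i$ move weakly in one direction and the $c_i$ are fixed. By the choice of directions, $b_1-d$ moves in that direction too, as does its analogue $b_l+d$ at the terminal end. Hence so do all the $r_i$.

Every step is a comparable pair, so $L(\Pi)$ is simple by Lemma 9. Every simple weight module is a quotient of some $\Delta_x$, so Lemma 6 completes the proof of Theorem D. ∎

## 5. Proof of Theorem A

**The finite patterns.** Suppose $P$ is finite and nonempty. The unmarked edges cannot form two or more components. Otherwise we could repeatedly increase by $2$ all exponents along a marked path joining two of them, without leaving $P$.

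If all edges are marked, Lemma 7 gives $V(u)$ with $|I(u)|=1$, independently of which entry is inverted. Otherwise the unmarked edges form a tree whose set of legs $I$ has at least two elements.

At a pants with one marked cuff, inverting both unmarked coordinates leaves $f_p$ unchanged. So we may arrange inverse coordinates at the two ends of every unmarked interior edge, except possibly on the last edge of a string joining two branch vertices.

Such strings exist when $|I|\ge4$, and then every branch vertex ends one. Suppose the exception occurs on such a string, or one of its end pants has no wall. Translating the whole string in a suitable direction then preserves all inequalities, contradicting finiteness. So Lemma 7(ii) applies and $[L(\Pi)]=\chi(u)$, unless $|I|=3$ and the branch vertex has no wall.

In that last case, let $J$ be the complement of $I$ and define $B(t,J)=L(\Pi)$. All the other pants have walls, and they determine the orbit from the legs inward. Thus $t$ and $J$ determine $f_\Pi$ up to inversion of coordinates. The branch vertex has no wall exactly when no product $\prod t_i^{\pm1}$ lies in $q^{n+2\mathbb Z}$. A marked cuff of exponent $c$ offers $c$ choices for the step along a string. The Clebsch–Gordan rule therefore gives $|P|=\prod_{j\in J}|\langle t_j\rangle|$.

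Conversely, each $(t,J)$ in the theorem, and each $u$ with $|I(u)|\ge2$, gives such a pattern: mark all edges outside the subtree spanned by $I$. If $I(u)=\{i\}$, mark every edge. The exception $u_i=\pm1$ has $d(u)=0$, by symmetry of the coefficients of $\prod_{j\in J(u)}(1-z^{\langle u_j\rangle})/(1-z)$. This proves existence and completeness.

**Independence of the decomposition.** For very general $u$ satisfying (1) with $N\geq0$, we have shown that $G(u)$ is the only finite-dimensional simple $S_u$-module. So $[G(u)]$ is independent of the numbering of the holes and of the chosen chain of curves. By continuity of traces, this holds for all $u$, and hence for $V(u)$. The same argument applies to $B(t,J)$, varying the three $t_i$ with $i\notin J$.

**Isomorphisms.** We first recover the marked legs from the module. We claim that a degenerate hole $j$ is marked exactly when the following holds:

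> For every $i\ne j$, every curve cutting off the holes $i,j$ has all its eigenvalues of the form $-(z+z^{-1})$ with $z\in t_i\Omega(t_j)$.

Start the decomposition with this curve. If $j$ is marked, the property is part of the definition of $P$. If $j$ is unmarked, choose $i$ unmarked too. The property fails in each of the three possible cases:

- If the first pants has no wall, no such $z$ exists, since it would give a wall.
- If its third cuff is marked, the exponent of that cuff exceeds $|\langle t_i\rangle|+|\langle t_j\rangle|$.
- Otherwise the eigenvalues have $z\in u_iu_jq^{-1-2\mathbb N}$, with $\langle u_j\rangle<0$. Then $z/u_i\notin\Omega(t_j)$, while $zu_i\in\Omega(t_j)$ would force $u_i^2\in q^{2+2\mathbb N}$, contrary to (P4).

This separates the modules $B(t,J)$, and determines $I=I(u)$ when $|I|\ge2$. If $|I|=2$, the only freedom in $u$ is to invert both nonresonant entries, which does not change $f_\Pi$.

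Finally let $|I|\ge3$, and suppose $V(u)\cong V(u')$ with $u\ne u'$. They differ by inverting some nonresonant entries. For $Q\subsetneq I$ with $|Q|\ge2$, put $u_Q=\prod_{i\in Q}u_i$. A curve around $Q$ has eigenvalues $-(z+z^{-1})$ with
$$z\in u_Q\,q^{1-|Q|-2\mathbb N}.\tag{8}$$
If $u_i$ is inverted and $u_{i'}$ is not, with $i'\in I$, compare (8) for $u$ and $u'$ with $Q=\{i,i'\}$. Either $u_i$ is resonant or $u_{i'}^2\in q^{2+2\mathbb N}$, and both are impossible.

So all entries in $I$ are nonresonant and inverted. For distinct $i,i',i''\in I$, at least one of $u_iu_{i'}$ and $u_iu_{i'}u_{i''}$ is nonresonant. The corresponding set $Q$ is proper, because $u_I$ is resonant. For this $Q$, (8) gives disjoint spectra for $u$ and $u'$, a contradiction. ∎

## 6. Proof of Theorem C

Let $T_t\subset T$ be the set of points with boundary coordinates $t$, and let $\Gamma_t$ be the image of $\Gamma$ in $S_t$.

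**Lemma 10.** *Let $\mathfrak a$ be a nonzero proper ideal of $S_t$, and let $X\subset T_t$ be the zero set of $\mathfrak a\cap\Gamma_t$. Then $\emptyset\ne X\ne T_t$. A very general point of each component of $X$ is a weight of a simple weight module killed by $\mathfrak a$. All weights of that module lie in $X$.*

*Proof.* Since $1\notin\mathfrak a$, the set $X$ is nonempty. Let $\mathfrak p$ be the prime of a component. The localization of the right $\Gamma_t$-module $S_t/\mathfrak a$ at $\mathfrak p$ is nonzero, and $\mathfrak p$ acts nilpotently on it. So some element has nonzero image in the fibre at $\mathfrak p$.

The module is a countable union of finitely generated submodules containing this element. Generic freeness, applied to each, shows that the element survives in the fibre at a very general point $x$ of the component. That fibre is the cyclic module $\Delta_x/\mathfrak a\Delta_x$. Any simple quotient of it has the stated properties.

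For very general $x\in T_t$, the module $\Delta_x$ is simple by Lemma 2. If $X=T_t$, it follows that $\mathfrak a\Delta_x=0$ for a dense set of $x$. Freeness of $S_t$ over $\Gamma_t$ then gives $\mathfrak a=0$. ∎

**Simplicity.** Let $\mathfrak a$ be as in the lemma. Take a very general point $x$ of a component $X_0$ of maximal dimension, and a corresponding simple module $M$. Its weights are not Zariski dense.

For $g\ge1$, use the decomposition of §3. We claim that no interior edge is resonant. This is clear if $x_e$ is nonconstant on $X_0$. Suppose it is constant. Since $x$ is very general, $q^kx\in X$ implies that $q^kX_0$ is one of the finitely many components of $X$. So $\gamma_e$ has finitely many eigenvalues on $M$. Weight multiplicities are bounded, so Lemma 3 applies and proves the claim. By Lemma 1, the whole chamber of $x$ consists of weights of $M$.

For $g=0$, the weights of $M$ form a set $P$ as in Theorem D.

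Now assume that $\Sigma\ne\Sigma_{0,3},\Sigma_{1,1}$ and that (a) and (b) both fail. Since (a) fails, the chamber is defined by at most one inequality $\langle h_p\rangle>0$ per pants. The same is true of $P$, apart from inequalities that hold once the marked interior exponents are large enough.

The linear forms $h_p(k)$ satisfy no nontrivial relation with nonnegative coefficients. Indeed, each interior edge belongs to exactly two pants. A relation would therefore involve every pants, with all interior variables cancelling in $\prod_ph_p$. Evaluating this product at a weight would give (b).

By Gordan's lemma, all the forms are positive on an open cone. Hence the weights of $M$ contain $q^ky$, for some $y$ and all $k\in\Lambda$ in a nonempty open cone. This set is Zariski dense because $q$ is not a root of unity. This contradiction shows that $S_t$ is simple.

**Nonsimplicity.** If a nonzero subquotient of $\Delta_x$ has weights that are not Zariski dense, a nonzero element of $\Gamma_t$ kills it. Its annihilator is then a nonzero proper ideal. We exhibit such a module in each case.

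Suppose (b) holds, with $u_i=t_i^{\pm1}$. For $g=0$, take a simple constituent of $G(u)$. For $g\ge1$, orient the interior edges in the decomposition of §3. Let $h_p$ be the product of $x_e$ over incoming edges, $x_e^{-1}$ over outgoing edges, and $u_i$ over legs. Prescribe values of the $h_p$ in $q^{1+2\mathbb N}$ with product $\prod u_i$. These equations can be solved along a spanning tree. Every interior edge lies on a cycle, so none is resonant at a very general solution. On its chamber, the exponents $\langle h_p\rangle$ are positive with fixed sum, hence bounded. This chamber is not dense.

Suppose $t_j$ is degenerate and $\Sigma\ne\Sigma_{0,4}$. Choose a decomposition in which the pants at hole $j$ has two distinct interior cuffs $e,e'$. Take $x$ very general subject to $x_e/x_{e'}\in\Omega(t_j)$. On its chamber, $x_e/x_{e'}$ takes only finitely many values.

For $\Sigma_{0,4}$ with $t_j$ degenerate, either $B(t,\{j\})$ exists or some product $\prod t_i^{\pm1}$ lies in $q^{2\mathbb Z}$. In the second case, inverting the $j$-th factor or the other three, as necessary, makes the exponent positive. Then (b) holds.

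Finally, for $\Sigma_{1,1}$ the torus $T_t$ has dimension one. A set of weights is then either finite or dense, and Lemma 10 gives the stated criterion. For closed surfaces of genus at least two, (a) and (b) both fail. The skein algebra of the closed torus is a nonzero quotient of $S_t(\Sigma_{1,1})$ with $t=q$, which is simple by Theorem B. The skein algebra of the sphere is $\mathbb C$. ∎
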